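\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Dispersion of plasmons near rough equilibria of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hartree equation with Coulomb interaction in $\RR^d$, $d\ge2$, linearized near a bounded radial steady state of finite density. We prove that the density of a localized perturbation decays at the Klein-Gordon rate $t^{-d/2}$ as soon as the steady state has finite kinetic energy. No regularity is required, and nothing is assumed at the edge of the support. For $d\ge4$ there is no other hypothesis. For $d=2,3$ it suffices that the profile be nonincreasing, so the Fermi sea is covered in every dimension. The rate is attained, the energy cannot be replaced by any weaker moment, and the extra hypothesis for $d=2,3$ cannot be dropped. The proof rests on a van der Corput lemma in which the roughness of the dispersion relation is compensated by the Landau damping that it produces.
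\end{abstract}

\tableofcontents

\section{Introduction}

In the meanfield approximation, a gas of infinitely many fermions in $\RR^d$, $d\ge2$, evolves by the Hartree equation
\[
i\partial_t\gamma=[-\Delta+w\star_x\rho_\gamma,\gamma],\qquad \rho_\gamma(t,x)=\gamma(t,x,x).
\]
Here $\gamma(t)$ is a bounded nonnegative operator on $L^2(\RR^d)$ and $w$ is the repulsive Coulomb potential, so that $\widehat w$ is a positive multiple of $|k|^{-2}$. Each Fourier multiplier $\mu(-\Delta)$ with finite density $\rho_\mu=\int\mu(|p|^2)\,dp$ is a steady state. This paper concerns the density $\rho=\rho_\gamma$ of the linearized problem
\begin{equation}\label{lin}
i\partial_t\gamma=[-\Delta,\gamma]+[w\star_x\rho_\gamma,\mu(-\Delta)],\qquad \gamma_{|t=0}=\gamma_0 .
\end{equation}

The study of these steady states goes back to Lewin and Sabin \cite{LS1,LS2}. For short-range potentials, stability is known near rough states such as the Fermi sea; see Hadama \cite{Had} and also \cite{BHS}. For the Coulomb potential, the decay results known to us need smooth profiles. Our aim is to find what the decay really requires of $\mu$.

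\subsection{Dispersion relation}

Let $\varphi(u)=\int_{\RR^{d-1}}\mu(u^2+|y|^2)\,dy$, and let $\rho^0$ be the density of $e^{it\Delta}\gamma_0e^{-it\Delta}$. We normalize the coupling as in Nguyen and You \cite{NY}; any other positive constant can be absorbed in $\mu$. By \cite[Section 2.1]{NY},
\begin{equation}\label{volterra}
\widehat\rho(t,k)+\frac2{|k|^2}\int_0^t\sin(s|k|^2)\,\widehat\varphi(2s|k|)\,\widehat\rho(t-s,k)\,ds=\widehat\rho^{\,0}(t,k).
\end{equation}
We write the Laplace variable as $i\tau$, with $\Im\tau<0$, and use throughout the variables
\[
r=|k|,\qquad z=\frac\tau{2r},\qquad a=z+\frac r2,\qquad b=z-\frac r2 ,
\]
so that $r=a-b$ and $\tau=a^2-b^2$. Then $\widetilde\rho=\widetilde\rho^{\,0}/D$, with the Lindhard dielectric function
\begin{equation}\label{defD}
D(\tau,r)=1+\frac{\cH(a)-\cH(b)}{2r^3}=1-\frac{K(a,b)}{r^2},
\end{equation}
where
\[
\cH(\zeta)=\int\frac{\varphi(u)}{\zeta-u}\,du,\qquad K(a,b)=\frac12\int\frac{\varphi(u)\,du}{(a-u)(b-u)} .
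\]

\subsection{Plasmons}

As $r\to0$, $D$ tends to $1-\tau_0^2/\tau^2$ with $\tau_0=\sqrt{2\rho_\mu}$. Long waves therefore oscillate at the frequencies $\pm\tau_0$; these are the plasmons. Nguyen and You \cite{NY} showed that they have a convex dispersion relation up to a survival threshold $\kappa_0$, past which they are Landau damped. They deduced that $\|\rho(t)\|_{L^p}\lesssim t^{-d(1/2-1/p)}$ for $p\ge2$. They assume that $\mu$ is of class $C^{n_0}$ with $n_0\ge(d+15)/2$, is positive inside its support, and is nonincreasing if $d=2$. They also assume that $\mu(|p|^2)$ either is $O(|p|^{-2d-16})$ or vanishes like an exact power at the edge of a ball.

Since then, Bian, Grenier, Lafleche and Nguyen \cite{BGLN} have proved $t^{-3/2}$ decay of the field for $d=3$, uniformly in the Planck constant, for analytic decreasing profiles that are $O(|p|^{-8})$. Dan \cite{Dan} has treated a small exchange term, for smooth compactly supported profiles and wave numbers in a compact subset of $(0,\kappa_0)$. For the Vlasov-Poisson analogue, see \cite{BMM,HKNR,IPWX,Toan,LNX}.

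The decay estimates in \cite{NY,BGLN,Dan} come from stationary phase on a regular branch of zeros of $D$. For a rough profile there need be no such branch. Moreover, the damping at the wave number $r$ is governed by $\mu$ near $|p|=\tau_0/(2r)$, so roughness in the tail affects arbitrarily long waves.

\subsection{Equilibria}\label{sec-mu}

Define the planar marginal of $\mu$ by $\mu_2(q)=\mu(q^2)$ if $d=2$, and by
\begin{equation}\label{mu2}
\mu_2(q)=\int_{\RR^{d-2}}\mu(q^2+|y|^2)\,dy=c_d\int_{q^2}^\infty\mu(s)(s-q^2)^{\frac{d-4}2}\,ds
\end{equation}
if $d\ge3$. We make two assumptions.
\begin{itemize}
\item[(H1)] $\mu$ is measurable, bounded and nonnegative, and $0<\int(1+|p|^2)\mu(|p|^2)\,dp<\infty$.
\item[(H2)] $\mu_2$ is nonincreasing on $(0,\infty)$.
\end{itemize}
By \eqref{mu2}, \emph{(H2) is automatic for $d\ge4$}. For $d=2$ it is the monotonicity assumed in \cite{NY}, and for $d=3$ it is weaker than the monotonicity of $\mu$. The Fermi sea $\mu=\mathbf 1_{[0,1]}$ is admissible in every dimension.

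\subsection{Main results}

\begin{theorem}\label{theo-main}
Let $d\ge2$ and let $\mu$ satisfy (H1). If $d=2$ or $3$, assume also (H2). If the kernel of $\gamma_0$ is a Schwartz function, then the density of the solution to \eqref{lin} satisfies
\begin{equation}\label{decay}
\|\rho(t)\|_{L^p_x}\le C\langle t\rangle^{-d(1/2-1/p)},\qquad t\ge0,\quad 2\le p\le\infty .
\end{equation}
The constant depends only on $d$, $\mu$ and finitely many seminorms of the kernel.
\end{theorem}

The second result shows that the rate is optimal and that both hypotheses are needed.

\begin{theorem}\label{theo-sharp}
Let $d\ge2$, and let $\gamma_0$ have a Schwartz kernel and nonzero trace.
\begin{itemize}
\item[(i)] For every $\mu$ as in Theorem \ref{theo-main}, $\liminf_{t\to\infty}t^{d/2}\|\rho(t)\|_{L^\infty}>0$.
\item[(ii)] Let $\mathfrak w\ge0$ be locally bounded, with $\mathfrak w(p)=o(|p|^2)$ at infinity. There is a smooth nonincreasing $0\le\mu\le1$ with $\int(1+\mathfrak w(p))\mu(|p|^2)\,dp<\infty$ and $\limsup_{t\to\infty}t^{d/2}\|\rho(t)\|_{L^\infty}=\infty$.
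\item[(iii)] For $d=2,3$, there is a smooth compactly supported $0\le\mu\le1$, without growing modes, for which $\limsup_{t\to\infty}t^{d/2-1/6}\|\rho(t)\|_{L^\infty}>0$.
\end{itemize}
\end{theorem}

Some parts of \cite{NY} are not recovered here. We do not claim faster $L^\infty$ decay for the non-oscillatory part of $\rho$, and we do not count the derivatives needed on $\gamma_0$. For $d=3$, \cite{NY} also covers smooth profiles that violate (H2).

The proof of Theorem \ref{theo-main} starts by writing $\varphi$ as a superposition of semicircles. At a given time, we sort the waves by how much they have been damped. In each class we remove the semicircles that cause the damping, and what remains has a convex dispersion relation. The removed part perturbs the phase by the half-integral of a positive measure. This perturbation is in general unbounded, and it may create many stationary points. Lemma \ref{lem-vdc} shows that its imaginary part compensates for them, with no logarithmic loss.

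\subsection{Notation}

We write $\widehat f(k)=\int e^{-ik\cdot x}f\,dx$ and $\widetilde f(\tau,k)=\int_0^\infty e^{-i\tau t}\widehat f(t,k)\,dt$. Densities are extended by zero to $t<0$. Functions of $\tau,\zeta,a,b$ are evaluated on the real axis as limits from below; for $1/D$ the limit is a distribution. We set $\CC_4=\{\Re\zeta\ge0,\ \Im\zeta\le0\}$. The mass of a measure $m$ is $\|m\|$, and $\|A\|_{BV}$ is $\sup|A|$ plus the total variation of $A$.

Two facts from \cite[Chapter VIII]{Stein} are used freely. The first is van der Corput's lemma: if $\Phi$ is real, $\Phi'$ is monotone, and $|\Phi'|\ge\lambda$ or $|\Phi''|\ge\lambda^2$ on an interval $I$, then $|\int_Ie^{i\Phi}A|\lesssim\lambda^{-1}\|A\|_{BV}$. The second is
\begin{equation}\label{sphere}
\int_{S^{d-1}}e^{i\theta\cdot x}\,d\theta=\sum_\pm e^{\pm i|x|}j_\pm(|x|),\qquad |s^lj_\pm^{(l)}(s)|\lesssim_l\langle s\rangle^{-\frac{d-1}2}.
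\end{equation}

\section{Fourier-Laplace approach}

\subsection{The dielectric function}

Let $s_R(\zeta)=\sqrt{\zeta^2-R^2}$ be the branch on $\CC\setminus[-R,R]$ with $s_R\sim\zeta$ at infinity. Put $K_0=-\cH'/2$ and
\[
q_R(a,b)=\frac{s_R(a)-s_R(b)}{a-b}=\frac{a+b}{s_R(a)+s_R(b)}=\int_0^1s_R'(b+\theta r)\,d\theta .
\]
For $\zeta\in\CC_4$ we have $s_R\in\CC_4$ and $s_R'=(1-R^2/\zeta^2)^{-1/2}$. Hence
\begin{equation}\label{sR}
0\le\arg s_R'\le\frac\pi2,\qquad |s_R'|\le\frac{|\zeta|^{1/2}}{|\zeta-R|^{1/2}},\qquad s_R'=1+\frac{R^2}{2\zeta^2}+O\Big(\frac{R^4}{|\zeta|^4}\Big)\ \text{ if }R\le\frac{|\zeta|}2 .
\end{equation}

\begin{lemma}\label{lem-mix}
There is a finite positive measure $m$ on $(0,\infty)$ with $\int R^2dm=\rho_\mu$ and $\int R^4dm<\infty$ such that
\begin{equation}\label{mix}
\varphi(u)=\frac2\pi\int(R^2-u^2)_+^{1/2}dm,\qquad K=\int(q_R-1)\,dm,\qquad K_0=\int(s_R'-1)\,dm .
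\end{equation}
The function $\cH$ is continuous on $\{\Im\zeta\le0\}$ and vanishes at infinity. With $\zeta=b+\theta r$,
\begin{gather}
\tau^2D=\tau^2-\frac{\tau_0^2}{1-r^4/\tau^2}-\int_0^1\frac{z^2}{\zeta^2}W(\zeta)\,d\theta,\label{expD}\\
W(\zeta):=4\int_0^\infty\frac{u^3|\varphi'(u)|}{\zeta^2-u^2}\,du=4\int\Big(\zeta^2(s_R'-1)-\frac{R^2}2\Big)dm .\label{defW}
\end{gather}
If $a,b\in\CC_4$, $|r|\le2\Re r$ is small and $|\tau|\gtrsim1$, then $\int_0^1|W|\,d\theta\lesssim|r|$. In particular
\begin{equation}\label{longwave}
D=1-\tau_0^2\tau^{-2}(1+O(r))\qquad\text{for real }\tau\gtrsim1\text{ and small }r>0 .
\end{equation}
\end{lemma}

\begin{proof}
By (H1) and \eqref{mu2}, $\mu_2$ is bounded. By (H2) we may write $\pi\mu_2(q)=m((q,\infty))$ a.e. Since $\varphi(u)=\int_\RR\mu_2(\sqrt{u^2+y^2})\,dy$, this gives the formula for $\varphi$ and the moments of $m$. The Cauchy transform of $(R^2-u^2)_+^{1/2}$ is $\pi(\zeta-s_R)$, and $|\zeta-s_R|\le R$. Thus $\cH=2\int(\zeta-s_R)\,dm$, which proves \eqref{mix} and the claims on $\cH$.

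An integration by parts gives
\begin{equation}\label{K0}
K_0(\zeta)=\int_0^\infty\frac{u|\varphi'(u)|}{\zeta^2-u^2}\,du ,
\end{equation}
so $4\zeta^2K_0=\tau_0^2+W$. Now \eqref{expD} follows from $K=\int_0^1K_0(\zeta)\,d\theta$ and $\zeta/z=1+(2\theta-1)r^2/\tau$.

By \eqref{sR}, the last integrand in \eqref{defW} is $O(R^4|z|^{-2})$ for $R\le|z|/4$. For larger $R$, the $\theta$-average of its modulus is $O(R^2+|z|^{5/2}|r|^{-1/2})$. Hence $\int_0^1|W|\,d\theta\lesssim|z|^{-2}+|z|^{-3/2}|r|^{-1/2}\lesssim|r|$.
\end{proof}

\begin{lemma}\label{lem-local}
Let $I\subset\RR$ be an interval of length $\ell\lesssim1$ containing $z$. Set $\Theta=(|z|+\ell)^{1/2}$ if $|z|\le1$, and $\Theta=|z|^{-2}$ otherwise. Then
\[
\int_I|K_0|\lesssim\Theta\ell^{1/2},\qquad\int_I|K_0(\zeta+h)-K_0(\zeta)|\,d\zeta\lesssim\Theta|h|^{1/2}\quad(|h|\le\ell).
\]
If $d\ge5$, then also $\cH\in H^{(d-1)/2}(\RR)$ and $\int_I|K_0|\lesssim\langle z\rangle^{-2}\ell\log(2+1/\ell)$.
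\end{lemma}

\begin{proof}
By \eqref{sR} and symmetry, the integral of $|s_R'-1|$ over a subinterval of $3I$ of length $|h|$ is $O(\Theta_R|h|^{1/2})$. Here $\Theta_R=(|z|+\ell)^{1/2}$ in general, and $\Theta_R=R^2/z^2$ if $|z|$ is large and $R\le|z|/4$. We have $\int\Theta_R\,dm\lesssim\Theta$, which gives the first bound. The real and imaginary parts of $s_R'$ have boundedly many intervals of monotonicity. Hence $\int_I|s_R'(\cdot+h)-s_R'|$ telescopes to boundedly many integrals over intervals of length $|h|$. This gives the second bound.

Let $d\ge5$. The Fourier transform of $\mu(|p|^2)\in L^2(\RR^d)$ is $\widehat\varphi(|y|)$. Hence $\varphi$ and its Hilbert transform lie in $H^{(d-1)/2}$, and $K_0$ is bounded and continuous. For $q<q'$, \eqref{mu2} gives
\[
m((q,q'])\lesssim(q'^2-q^2)^{1/2}\int_{q^2}^\infty\mu(s)s^{\frac{d-5}2}ds\lesssim q^{-5}(q'^2-q^2)^{1/2}.
\]
For large $z>0$, a dyadic decomposition in $|R-z|$ then yields
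\[
\int_I|K_0|\lesssim\ell z^{-2}+\ell z^{1/2}\int_{z/4\le R\le4z}\frac{dm}{(|R-z|+\ell)^{1/2}}\lesssim\ell z^{-2}+\ell z^{-4}\log(z/\ell).\qedhere
\]
\end{proof}

\subsection{Spectral stability}

The next statement is the positivity behind the classical sum rules, see \cite{GV}. It uses only that $\varphi$ is even, integrable and nonincreasing on $(0,\infty)$.

\begin{proposition}\label{prop-stab}
For $r>0$, $D$ does not vanish in $\{\Im\tau<0\}$. There is an even probability measure $\Sigma_r$ such that
\begin{equation}\label{spectral}
\frac1{\tau D}=\int\frac{d\Sigma_r(\omega)}{\tau-\omega},\qquad
\widehat\rho(t,k)=\int e^{it\omega}\Big(\widehat\rho^{\,0}(0,k)+\int_0^te^{-is\omega}\partial_s\widehat\rho^{\,0}(s,k)\,ds\Big)d\Sigma_r(\omega).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{defD},
\[
zD=z-\frac1{2r^3}\int\frac{u\,(\varphi(u-r/2)-\varphi(u+r/2))}{z-u}\,du .
\]
The numerator is even, nonnegative and integrable. Hence $\Im(\tau D)\le\Im\tau<0$, $D$ is real on the negative imaginary axis, and $D\to1$ as $\tau\to-i\infty$. The Herglotz representation gives the first formula. The two sides of the second have the same Laplace transform.
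\end{proof}

In particular, for $\psi\in C_c^\infty(\RR)$ with inverse Fourier transform $\check\psi$,
\begin{equation}\label{trivial}
\frac1{2\pi}\int e^{it\tau}\frac{\psi(\tau)}{D(\tau,r)}\,d\tau=\int_0^\infty\check\psi'(t-s)\int e^{is\omega}d\Sigma_r(\omega)\,ds .
\end{equation}
This is bounded and decays rapidly as $t\to-\infty$, uniformly in $r$. It is the bounded pointwise limit of the same integral with $D(\tau-i\delta,r)$, as $\delta\to0^+$.

\subsection{The stable regime}

Let $\Upsilon=\sup\operatorname{supp}m\in(0,\infty]$. Let $\cZ$ consist of $(\tau_0,0)$ and of the zeros $(\tau,r)$ of $D$ with $\tau\ge0$, $r>0$. Define
\[
\Lambda=\begin{cases}|z|+r^{\vartheta}&\text{if }|z|\le1,\ r\le1,\\ r^2+\langle z\rangle^{-2}&\text{otherwise,}\end{cases}
\qquad\vartheta=\begin{cases}1&d=2,\\1/3&d=3,4,\\0&d\ge5.\end{cases}
\]

\begin{proposition}\label{prop-lower}
The set $\cZ$ is compact, and its points with $r>0$ satisfy $b\ge\Upsilon$. For real $\tau$ with $(|\tau|,r)$ outside a fixed neighborhood of $\cZ$, we have $|r^2-K|\gtrsim\Lambda$.
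\end{proposition}

\begin{proof}
Since $D(-\tau,r)=\overline{D(\tau,r)}$, we take $\tau\ge0$. The previous proof shows that $D(0,r)\ge1$. Let $\tau>0$, so that $|b|<a$. If $|b|<\Upsilon$, then $2r^3\Im D=\pi(\varphi(a)-\varphi(b))<0$ by \eqref{mix}. If $b\le-\Upsilon$, then $K<0$. So zeros require $b\ge\Upsilon$.

For $r$ bounded below, $D$ is continuous and tends to $1$ at infinity. It therefore suffices to prove the lower bound for small $r$ and $\tau$ away from $\tau_0$. This also shows that $\cZ$ is compact.

\emph{Small $z$.} We have $\Im q_R\ge0$ for all $R$. If $R>a$, then $\Re q_R=0$ and $\Im q_R\ge z/R$. Also $|q_R|\lesssim(1+z/r)^{1/2}$. Thus
\[
\Im K\gtrsim z,\qquad \big|\Re K+\|m\|\big|\lesssim(1+z/r)^{1/2}m((0,a)).
\]
The last expression is small for $z\le r$, which settles $d=2$. For $d=3,4$, \eqref{mu2} gives $m((0,a))\lesssim\int_0^{a^2}\mu(s)s^{(d-4)/2}ds\lesssim a$, so it is small for $z\le cr^{1/3}$. For $d\ge5$, $K_0$ is continuous, so $K$ is close to $K_0(0)=-\|m\|$. The bound thus holds for $z\le2z_1$, with some $z_1>0$.

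\emph{The range $2z_1\le z\le c/r$.} Fix $R_1$ with $m((0,R_1])>0$, and let $\zeta\ge z_1$ and $C_1\ge2R_1/z_1$. The quantity $(\Re+C_1\Im)(s_R'(\zeta)-1)$ is at least $R^2/(2\zeta^2)$ if $R<\zeta$, and at least $C_1\zeta/R-1$ if $R>\zeta$. Hence
\[
(\Re+C_1\Im)K_0(\zeta)\ge\zeta^{-2}\Big(\int_{R\le R_1}\min(R^2/2,z_1^2)\,dm-\rho_\mu C_1^{-2}\Big).
\]
Taking $C_1$ large and averaging over $[b,a]$ gives $|K|\gtrsim z^{-2}$. This dominates $r^2$ if $c$ is small.

\emph{The range $z\ge c/r$} follows from \eqref{longwave}.
\end{proof}

\subsection{Oscillatory modes}\label{sec-osc}

Near $\cZ$ we use the coordinates $(b,r)$, so that $a=b+r$ and $\tau=r(2b+r)$. Unless stated otherwise, $\partial_b$ and $\partial_r$ refer to these coordinates. We work in two kinds of rectangles $\cQ=B\times B'$, each with a scale $r_0$.
\begin{itemize}
\item A \emph{long-wave window} has $r_0\le r_*$, $B=[\tau_0/(16r_0),4\tau_0/r_0]$ and $B'=[r_0/16,16r_0]$. Here $r_*$ is a small constant depending on $\mu$.
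\item A \emph{finite window} is a small square centered at a point $(b_1,r_1)$ of $\cZ$ with $r_1>0$. On it, $b>\max(\Upsilon-1,\Upsilon/2)$ and $a>\Upsilon+r_1/2$. We set $r_0=1$ and let constants depend on the window.
\end{itemize}
In both cases $r\approx r_0$ and $a\approx b\approx1/r_0$. We fix a time $t$ such that $L:=r_0\sqrt t\ge L_0$, where $L_0$ is a large constant.

The damping rate will be bounded below by the nonincreasing continuous function
\[
\Gamma(b)=\frac1t+\int\omega_R(b)\,dm(R),\qquad\omega_R(b)=\frac1{r_0^3R}\min\big\{1,\,r_0^{-3/2}(R-b)_+^{1/2}\big\}.
\]
Since $\int R^4dm<\infty$, we have $\Gamma\lesssim r_0^2$ on $B$. For $n\ge0$ put
\[
\Gamma_n=2^n/t,\qquad B_n=\{b\in B:\Gamma_n\le\Gamma(b)<2\Gamma_n\},\qquad b_n=\inf B_n .
\]
Only $O(\log L)$ of the intervals $B_n$ are nonempty. We discard their endpoints and set $\cQ_n=B_n\times B'$.

Fix $n$. Let $m_1,m_2,m_3$ be the restrictions of $m$ to $R\le b_n$, to $b_n<R\le b_n+r_0^3$, and to $R>b_n+r_0^3$. Define $\varphi_*$ and $K_*$ by \eqref{mix} from the measure $m_1+\|m_2\|\delta_{b_n}$, and put
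\[
D_*=1+r^{-2}\big(\|m_3\|-K_*(a,b)\big).
\]
This function is real and smooth on $\cQ_n$, and $K_*\approx r_0^2$ there. In a finite window $m_3=0$. In a long-wave window, the finite energy gives
\begin{equation}\label{m3}
\|m_3\|=o(r_0^4)\qquad\text{as }r_0\to0 .
\end{equation}
In that case $D_*=1-\tau_0^2/\tau^2+o(1)$ by the proof of \eqref{longwave}, so $D_*(b,\cdot)$ has a zero in $B'$ for every $b\in B_n$.

Since $a-u\ge r$ on the support of $\varphi_*$, we have $|r^j\partial_r^jK_*|\le j!K_*$ and $\partial_rK_*<0$. Therefore
\begin{equation}\label{Dstar}
\partial_rD_*\approx r_0^{-1},\qquad|\partial_r^2D_*|\lesssim r_0^{-2},\qquad\partial_bD_*>0 .
\end{equation}
Each level set of $D_*$ in $\cQ_n$ is thus the graph of a decreasing function $b(r)$ on an interval. Primes will denote derivatives along it. Note that
\begin{equation}\label{ab}
2rb'=\tau'-2a,\qquad2ra'=\tau'-2b .
\end{equation}

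The next result adapts the convexity computation of \cite[Theorem 2.6]{NY} and makes it uniform in the truncation. Put $\alpha=2r(a-u)=\tau-2ru+r^2$ and $\beta=2r(b-u)=\tau-2ru-r^2$. Let $\EE$ be the mean for the probability measure proportional to $\varphi_*(u)\,du/(\alpha\beta)$, and let $X=\EE\beta^{-1}\gtrsim1$.

\begin{proposition}\label{prop-convex}
On every level curve of $D_*$ in $\cQ_n$,
\[
|\tau'|\lesssim r_0^{-1},\qquad(2a-\tau')X\approx r_0^{-1},\qquad\tau''\gtrsim1+\tau'^2 ,
\]
and $a(r)$ has at most two intervals of monotonicity.
\end{proposition}

\begin{proof}
Let $\Pi=K_*/r^2=2\int\varphi_*/(\alpha\beta)\,du\approx1$. On a level curve, $\Pi-\|m_3\|r^{-2}$ is constant. So $\Pi'=\Pi''=0$ in a finite window, while $\Pi'=o(r_0)$ and $\Pi''=o(1)$ in a long-wave window, by \eqref{m3}. Differentiating the integral once and twice gives
\begin{gather}
\EE\Big[\frac{\alpha'}\alpha+\frac{\beta'}\beta\Big]=-\frac{\Pi'}\Pi,\label{id1}\\
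\tau''\,\EE\Big[\frac1\alpha+\frac1\beta\Big]=\EE\Big[\Big(\frac{\alpha'}\alpha+\frac{\beta'}\beta\Big)^2+\frac{\alpha'^2}{\alpha^2}+\frac{\beta'^2}{\beta^2}+\frac2\beta-\frac2\alpha\Big]-\frac{\Pi''}\Pi .\label{id2}
\end{gather}
As $\alpha',\beta'=\tau'-2u\pm2r$ and $|u|\le b$, \eqref{id1} gives the first bound. Let $g=2a-\tau'$. Then $\beta'=\beta/r-g$ and $\alpha'=\alpha/r-g+2r$, so \eqref{id1} reads
\[
g\,\EE[\alpha^{-1}+\beta^{-1}]=2/r+2r\,\EE\alpha^{-1}+\Pi'/\Pi .
\]
Since $\alpha=\beta+2r^2$, this proves $gX\approx1/r_0$.

In a finite window, $\beta^{-1}-\alpha^{-1}\gtrsim\beta^{-1}+\alpha^{-1}$, so \eqref{id2} gives $\tau''\gtrsim1$, which suffices. In a long-wave window, the probability measure has density $\gtrsim1$ on a fixed interval around $u=0$, where $\beta\approx1$. Hence $\EE[\beta'^2/\beta^2]\gtrsim1+\tau'^2$, and \eqref{id2} yields
\[
X\tau''\gtrsim\EE[\beta'^2/\beta^2].
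\]
This settles the case of bounded $X$.

Suppose that $X$ is large. For $u\ge b/2$ we have $\varphi_*(u)\lesssim m((b/2,\infty))(b(b-u))^{1/2}\lesssim r_0^3\beta^{1/2}$. As $\alpha\ge2r^2$, the law of $\beta$ has density $O(\beta^{-1/2})$ on $(0,rb)$. So $X\lesssim\delta\,\EE\beta^{-2}+\delta^{-1/2}$ for $0<\delta\le1$. Taking for $\delta$ a large multiple of $X^{-2}$ gives $\EE\beta^{-2}\gtrsim X^3$. Thus
\[
\EE[\beta'^2/\beta^2]=\EE(g/\beta-1/r)^2\ge\tfrac12g^2\,\EE\beta^{-2}-r^{-2}\gtrsim Xr_0^{-2},
\]
and $\tau''\gtrsim r_0^{-2}\gtrsim1+\tau'^2$. Finally $\tau'-2b$ is increasing, so the claim on $a$ follows from \eqref{ab}.
\end{proof}

\subsection{Landau damping}

We now compare $D$ with $D_*$, after a small complex shift of $r$ at fixed $b$. Let
\[
\eta=r_0/t,\qquad r_\eta=r-i\eta,\qquad a_\eta=a-i\eta,\qquad D_\eta=r^{-2}\big(r_\eta^2-K(a_\eta,b)\big).
\]
On $\cQ_n$ we have $D_\eta=D_*-E$, where $E=E_1+E_2+E_3$ and
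\begin{gather*}
r^2E_1=r^2-r_\eta^2+K_*(a_\eta,b)-K_*(a,b),\\
r^2E_2=\int(q_R-q_{b_n})(a_\eta,b)\,dm_2,\qquad r^2E_3=\int q_R(a_\eta,b)\,dm_3 .
\end{gather*}

We first record bounds on $q_R=q_R(a-iy,b)$, valid for $b\approx1/r_0$, $r\approx r_0$ and $0\le y\le\eta$. Let $\zeta=b+\theta(r-iy)$. If $\theta r<R-b$, then $\arg(\zeta-R)\in[-\pi,-\pi/2]$, so $\arg s_R'(\zeta)\ge\pi/8$. Also $|s_R'(\zeta)|\gtrsim b(R(R-b))^{-1/2}$ for these $\theta$. Integrating over them and using \eqref{sR} for the others gives
\begin{equation}\label{Imq}
r^{-2}\,\Im q_R\gtrsim\omega_R(b)\qquad\text{for all }R>0 .
\end{equation}
Next let $R\gtrsim1/r_0$ and $\delta_R(\zeta)=\min(|\zeta-R|,1/r_0)$. Then $|s_R|\approx r_0^{1/2}R\,\delta_R^{1/2}$. There is no cancellation in $s_R(a-iy)+s_R(b)$, as both terms lie in $\CC_4$. The second formula for $q_R$ therefore gives
\begin{equation}\label{qR}
|q_R|\lesssim\frac{(\delta_R(b)+r_0)^{-1/2}}{r_0^{3/2}R},\qquad|\partial_1q_R|\lesssim\frac{p_R(a)}{r_0^{3/2}R},\qquad|\partial_2q_R|\lesssim\frac{p_R(b)}{r_0^{3/2}R}.
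\end{equation}
Here $\partial_1,\partial_2$ act on the two arguments, and $p_R=\delta_R^{-1/2}(\delta_R+r_0)^{-1}$. On intervals of length $O(1/r_0)$ we have $\int p_R\lesssim r_0^{-1/2}$.

\begin{proposition}\label{prop-E}
There are functions $U,U_1$ on $B_n$ with $1\le U\lesssim r_0^{-1}$, $\int U^{3/2}db\lesssim r_0^{-1}$ and $\int U_1\,db\lesssim\Gamma_nr_0^{-2}$ such that the following hold on $\cQ_n$, for $j=1,2,3$.
\begin{itemize}
\item[(i)] $\Im(E_1+E_2)\gtrsim t^{-1}+\int\omega_R(b)\,dm_2$ and $\Im E_3\gtrsim\int\omega_R(b)\,dm_3$. Hence $\Im E\gtrsim\Gamma_n$.
\item[(ii)] $|E_j|\lesssim\Gamma_nU$, and $\int_I|\partial_rE_j|\,dr\lesssim\Gamma_nU(|I|/r_0)^{1/2}$ for intervals $I\subset B'$.
\item[(iii)] $|\partial_bE|\lesssim t^{-1}\partial_bD_*+|\partial_r(E_2+E_3)|+U_1$.
\item[(iv)] On each level curve of $D_*$, $\|E_1+E_2\|_{BV}\lesssim\Gamma_n$ and $\|E_3\|_{BV}\lesssim\Gamma_n/r_0$.
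\item[(v)] $\int_{B'}|D_\eta|^{-p}dr\lesssim r_0\Gamma_n^{1-p}$ for $p>1$, and $\int_{B'}|\partial_rE_j||D_\eta|^{-2}dr\lesssim U\Gamma_n^{-1/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $r^2\Im(E_1+E_2)=2r\eta+\int\Im q_R\,d(m_1+m_2)$, so (i) follows from \eqref{Imq}. We prove (ii)--(iv) term by term. For (iii), note that $\partial_b-\partial_r$ is the derivative in $b$ at fixed $a$.

\emph{The term $E_1$.} We have
\[
K_*(a_\eta,b)-K_*(a,b)=\frac{i\eta}2\int\frac{\varphi_*(u)\,du}{(b-u)(a-u)(a_\eta-u)}=\frac{i\eta}{r_\eta}\big(K_*(a,b)-K_*(a_\eta,a)\big).
\]
The middle expression gives $|E_1|+r_0|\partial_rE_1|\lesssim1/t$ and $|\partial_bE_1|\lesssim t^{-1}\partial_bD_*$. On a level curve, $K_*(a,b)$ is affine in $r^2$. Moreover $|\frac d{da}K_*(a_\eta,a)|\le-\frac d{da}K_*(a,a)$ and $0<K_*(a,a)\le K_*(a,b)\lesssim r_0^2$. Since $a(r)$ has at most two monotone pieces, $\|E_1\|_{BV}\lesssim1/t$.

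\emph{The term $E_2$.} Write $E_2=(Q(a_\eta)-Q(b))/(r^2r_\eta)$ with $Q=\int(s_R-s_{b_n})\,dm_2$. From $\Gamma(b_n)\le2\Gamma_n$ we get
\[
\int(R-b_n)^{1/2}dm_2\lesssim r_0^{7/2}\Gamma_n .
\]
We have $|s_R-s_{b_n}|\le(R^2-b_n^2)^{1/2}$ and $|\partial_Rs_R'|\lesssim r_0^{-1/2}|\zeta-R|^{-3/2}$. Use the latter where $|\zeta-b_n|\ge2(R-b_n)$, and \eqref{sR} elsewhere. This gives $\int|s_R'-s_{b_n}'|\lesssim r_0^{-1/2}(R-b_n)^{1/2}$ along the horizontal segments swept by $b$ and $a_\eta$. So $\|Q\|_{BV}\lesssim r_0^3\Gamma_n$ on these segments. As $a-R\gtrsim r_0$ on the support of $m_2$, also
\[
|Q'(a_\eta)|\lesssim r_0^{-2}\int(R-b_n)\,dm_2\lesssim r_0^3\Gamma_n .
\]
Thus $\|E_2\|_{BV}+r_0|\partial_rE_2|\lesssim\Gamma_n$.

\emph{The term $E_3$.} The measure $dM=r_0^{-3}R^{-1}dm_3$ has mass at most $2\Gamma_n$. Set
\[
U=1+\frac{r_0^{-1/2}}{\Gamma_n}\int\frac{dM}{(\delta_R(b)+r_0)^{1/2}},\qquad U_1=\frac{\Gamma_nU}{r_0}+\frac{|Q'(b)|}{r_0^3}+r_0^{-1/2}\int p_R(b)\,dM .
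\]
The stated bounds on $U$ and $U_1$ follow from Minkowski's inequality. The bounds on $E_3$ follow from \eqref{qR} and from $\int_Ip_R(b+r)\,dr\lesssim(\delta_R(b)+r_0)^{-1}|I|^{1/2}$.

\emph{Proof of (v).} Let $r_b$ minimize $|D_\eta(b,\cdot)|$ on $B'$, and let $x=|r-r_b|/r_0$. Since $U^2\Gamma_n\lesssim1$, (ii) and \eqref{Dstar} give
\[
2|D_\eta(b,r)|\ge|D_\eta(b,r)-D_\eta(b,r_b)|\ge cx-C(\Gamma_nx)^{1/2}.
\]
Together with (i), this shows that $|D_\eta|\gtrsim\Gamma_n+x$. Both bounds follow by summing over the regions $\Gamma_n+x\approx2^l\Gamma_n$, using (ii) for the second.
\end{proof}

\section{Green function}

\subsection{A van der Corput lemma with damping}

The point of the following lemma is that its constant does not depend on the measure.

\begin{lemma}\label{lem-vdc}
Let $I$ be a bounded open interval, and let $\Phi\in C^2(I)$ be real with $\Phi''\ge\lambda>0$. Let $\nu$ be a finite positive measure on $\RR$. For $\Im\zeta>0$ put $h(\zeta)=\int(\sigma-\zeta)^{-1/2}d\nu(\sigma)$, with the principal branch. Then
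\[
\Big|\int_Ie^{i\Phi(s)+ih(s+i0)}ds\Big|\le C\lambda^{-1/2}e^{-\cN/6},\qquad\cN:=\inf_{s\in I,\ 0<y\le\lambda^{-1/2}}\int_{\sigma\le s+y}\frac{d\nu(\sigma)}{|\sigma-s-iy|^{1/2}},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
By scaling and by shrinking $I$, we may assume that $\lambda=1$ and $\Phi\in C^2(\overline I)$. For $\xi=x-iy$ with $y>0$, we have $\Im\xi^{-1/2}=|\xi|^{-1/2}\sin(|\arg\xi|/2)$. Hence
\begin{equation}\label{kern}
\Im\xi^{-1/2}\ge\tfrac12y|\xi|^{-3/2},\qquad\text{and}\qquad\Im\xi^{-1/2}\ge\tfrac13|\xi|^{-1/2}\quad\text{if }x\le y .
\end{equation}
In particular $\Im h\ge\cN/3$ a.e.\ on $I$, so an interval of bounded length is harmless. Let
\[
p(s)=\frac12\int_{\sigma\ge s+1}(\sigma-s)^{-3/2}d\nu(\sigma),
\]
and translate so that $\inf_{s\in I}\{s+2(\Phi'(s)+p(s))_-\}=0$, where $x_-=\max(-x,0)$. The origin now plays the role of the stationary point.

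\emph{The part $s>3$.} Choose $s_0\in I$ with $s_0+2(\Phi'(s_0)+p(s_0))_-\le1$. Put $\ell=s-s_0\ge2$ and $P(s)=\Phi'(s)+p(s_0)$. Then $P(s)\ge\ell-(1-s_0)/2\ge\ell/2$. We claim that
\begin{equation}\label{claim}
\Im h(s+iy)\ge p(s_0)y+\cN/6\qquad\text{for }0<y\le\ell^{-1/2}/5 .
\end{equation}
Let $\xi=\sigma-s-iy$. If $\sigma>s+y$, then $|\xi|\le\sigma-s_0$, so $\Im\xi^{-1/2}\ge\frac y2(\sigma-s_0)^{-3/2}$. If $\sigma\le s+y$, one half of the second bound in \eqref{kern} produces the term $\cN/6$. If in addition $\sigma\ge s_0+1$, then $|\xi|\le2\ell$, and the other half is at least $y/2\ge\frac y2(\sigma-s_0)^{-3/2}$. This proves \eqref{claim}.

On the region in \eqref{claim}, the function $f(s,y)=\exp(i\Phi(s)-y\Phi'(s)+ih(s+iy))$ satisfies
\[
|f|\le e^{-\cN/6-yP(s)},\qquad(\partial_s+i\partial_y)f=-yP'(s)f .
\]
Apply Green's formula there. Up to the factor $e^{-\cN/6}$, the vertical sides contribute $O(1)$, the top $O(\int e^{-\sqrt\ell/10}ds)=O(1)$, and the interior at most $\int P'P^{-2}ds\le1$.

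\emph{The part $s<-1$.} Here $\Phi'(s)+p(s)\le-|s|/2$. For $j\ge0$, let $I_j$ be the interval of those $s\in I$, $s<-1$, with
\[
j\le\int_{\sigma<s}|\sigma|^{-1/2}d\nu<j+1,
\]
and let $\beta_j=\sup I_j$. Split $h=h_j+h^j$ according to $\sigma<\beta_j$ or $\sigma\ge\beta_j$, and put $\bar h_j(s)=h_j(s+i/|s|)$. For $\sigma<s$ and $0\le y\le1$ we have $|\sigma-s-iy|\le|\sigma|$. So $\Im h_j$ and $\Im\bar h_j$ are at least $j/3$ on $I_j$, by \eqref{kern}. In particular $I_j\cap[\beta_j-1,\beta_j]$ contributes at most $e^{-(j+\cN)/6}$.

On the rest $I_j'$ of $I_j$, both imaginary parts are at least $(j+\cN)/6$. The function $\Phi+h^j$ is real and convex there, and its derivative is at most $\Phi'+p\le-|s|/2$. So the primitive of $e^{i(\Phi+h^j)}$ from the left endpoint is $O(1/|s|)$. Replacing $h_j$ by $\bar h_j$ and integrating by parts, we obtain
\[
\Big|\int_{I_j'}e^{i\Phi+ih}\Big|\lesssim e^{-(j+\cN)/6}\Big(1+\int_{I_j'}\Big(|h_j-\bar h_j|+\frac{|\bar h_j'|}{|s|}\Big)ds\Big).
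\]
A unit mass at $\sigma<-1$ contributes to the last integral at most
\[
C\int_{s<-1}\min\big(|s-\sigma|^{-1/2},\,|s|^{-1}|s-\sigma|^{-3/2}\big)\,ds\lesssim|\sigma|^{-1/2}.
\]
That integral is therefore $O(j+1)$, and we can sum over $j$.
\end{proof}

\subsection{Green function in a frequency window}

Fix a window and a smooth cutoff $A(\tau,r)=\psi(\tau)\chi(r/r_0)$. In a long-wave window, $\psi$ is supported in $[\tau_0/2,3\tau_0/2]$ and $\chi$ in $[1/2,2]$. In a finite window, $A$ is supported sufficiently close to the center. In both cases the support lies inside $\cQ$. Define
\[
J(t,v)=\iint e^{it(\tau-vr)}\frac{A(\tau,r)}{D(\tau,r)}\,d\tau\,dr,\qquad v\in\RR .
\]

\begin{proposition}\label{prop-J}
There is $\epsilon>0$ such that, for $L=r_0\sqrt t\ge L_0$:
\begin{itemize}
\item[(a)] $|J|\lesssim_Nr_0L^{-N}$ for every $N$, if $v\le\epsilon r_0$;
\item[(b)] $|J|\lesssim r_0^{-1}t^{-1/2}$, if $v\ge\epsilon/r_0$;
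\item[(c)] $|J|\lesssim t^{-1/2}$ in a long-wave window, if $0\le v\le\epsilon/r_0$.
\end{itemize}
The constants do not depend on $r_0\le r_*$, and they involve finitely many derivatives of $\psi$ and $\chi$.
\end{proposition}

\subsubsection*{Proof of (a)}

Let $v_1=2\epsilon r_0$. We continue $D$ to complex points near the support of $A$ with
\[
\Im r=y\in[0,\epsilon r_0],\qquad\Im\tau=v_1y-\delta ,
\]
where $\delta>0$ will tend to zero. There $-\Im a\approx-\Im b\approx y/r_0^2+\delta/r_0$, so $D$ is holomorphic. Put $Y=r_0/y$.

Consider first a long-wave window. The first formula in \eqref{defW} gives $\Im W\gtrsim r_0y$, $|W|\lesssim r_0^2Y$ and $|W'|\lesssim r_0^3Y^2$. Also $\Im(r^2/\tau)=O(r_0y+r_0^2\delta)$ and $\int_0^1|W|\,d\theta\lesssim r_0$. By \eqref{expD},
\[
-\Im(\tau^2D)\ge c(r_0y+\delta)-C\epsilon r_0y-Cr_0(r_0y+\delta)\gtrsim r_0y+\delta ,
\]
if $\epsilon$ and $r_*$ are small. The same formula gives $\tau^2D=\tau^2-\tau_0^2+O(r_0^2Y)$ and $|\partial_\tau D|\lesssim Y^2$. Hence
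\begin{equation}\label{complexD}
|D|^{-1}+|\partial_\tau D||D|^{-2}\lesssim Y^6\big(|\Re\tau-\tau_0|+r_0^2\big)^{-2}.
\end{equation}

Consider next a finite window, and let $a_1=b_1+r_1$. Put $S_a=\int\varphi/(a_1-u)^2$ and $S_b=\int\varphi/(b_1-u)^2\in(S_a,\infty]$. We have $\Im\cH(\zeta)=|\Im\zeta|\int\varphi/|\zeta-u|^2$. By Fatou's lemma, for every $S<S_b$,
\[
-\Im(2r^3D)\ge y\Big(\frac{a_1S-b_1S_a}{r_1}-6r_1^2\Big)+\delta\,\frac{S-S_a}{2r_1}-o(y+\delta)
\]
as $\epsilon$, $\delta$ and the neighborhood shrink. Since $D=0$ at the center, the coefficient of $y$ at $S=S_b$ is the value there of
\[
4r^3\int\varphi(u)\,\frac{\partial}{\partial r}\Big|_\tau\frac1{(\tau-2ru)^2-r^4}\,du .
\]
This is positive, possibly infinite, because $\varphi$ is even and the fraction is a power series in $ru$ and $r^4$ with positive coefficients. Taking $S$ close to $S_b$, we get $|D|\gtrsim y+\delta$.

We now use a standard estimate. Suppose that $F$ is holomorphic on a rectangle of height $\epsilon r_0$ above a neighborhood of the support of $\chi(\cdot/r_0)$, with $|F|\le Y^6$. Then
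\[
\Big|\int e^{i\lambda r}\chi(r/r_0)F(r)\,dr\Big|\lesssim_Nr_0(\lambda r_0)^{-N}\qquad(\lambda>0).
\]
This follows from Green's formula with an almost analytic extension of $\chi$.

Substitute $\tau=\tau_1+v_1r$ and apply this for each real $\tau_1$, with $\lambda=t(v_1-v)\ge\epsilon tr_0$. In a finite window this proves (a). In a long-wave window, first integrate by parts once in $\tau$, and then use \eqref{complexD}. This gives
\[
|J|\lesssim\frac{r_0L^{-2N}}t\int\frac{d\tau_1}{(|\tau_1-\tau_0|+r_0^2)^2}\lesssim r_0L^{-2N}.
\]
All bounds are uniform in $\delta$, so (a) is proved.

\subsubsection*{Shift of the contour}

From now on $v\ge0$. Let $\phi(b,r)=t(r(2b+r)-vr)$ and $A_0=2r^3A$. Then
\[
J=\lim_{\delta\to0}\iint A_0f\,db\,dr,\qquad f(b,r)=\frac{e^{i\phi(b,r)}}{r^2-K(b+r-i\delta,b-i\delta)} .
\]
By \eqref{sR}, $\Im K\ge0$ on $\CC_4\times\CC_4$. Also $|e^{i\phi(b,r-iy)}|=e^{ty(2a-v)}\lesssim1$ for $0\le y\le\eta$. So $f$ is holomorphic in $r$ on this strip, and $|f(b,r-iy)|\lesssim(r_0y)^{-1}$. It follows that
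\[
\frac d{dy}\int(A_0-iy\partial_rA_0)f(b,r-iy)\,dr=\int y\,\partial_r^2A_0\,f(b,r-iy)\,dr=O(r_0).
\]
We integrate over $0\le y\le\eta$ and $b\in B$, and let $\delta\to0$. The result is
\begin{equation}\label{shift}
J=\iint e^{i\phi}\frac{2rA_1}{D_\eta}\,db\,dr+O(r_0/t),\qquad A_1=\frac{A_0-i\eta\partial_rA_0}{2r^3}\,e^{r_0(2a-v)-it\eta^2}.
\end{equation}
Here $|(r_0^{-1}\partial_b)^j(r_0\partial_r)^lA_1|\lesssim1$.

\subsubsection*{Proof of (b)}

Since $\partial_b\phi=2rt$, an integration by parts turns the integral in \eqref{shift} into
\[
\frac1{it}\iint e^{i\phi}\Big(\frac{A_1\partial_bD_\eta}{D_\eta^2}-\frac{\partial_bA_1}{D_\eta}\Big)db\,dr .
\]
The second term is $O(r_0t^{-1/2})$, by Cauchy-Schwarz and Proposition \ref{prop-E}(v). We split the first term over the sets $\cQ_n$, and write $\partial_bD_\eta=\partial_bD_*-\partial_bE$. Let $\xi=D_*$. Since $\Im E\gtrsim\Gamma_n$ and $|E|\lesssim\Gamma_n/r_0$, we have
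\[
|D_\eta|\gtrsim\Gamma_n+r_0|\xi| .
\]
By Proposition \ref{prop-E}(iii) and (v), the contribution of $\partial_bE$ is at most a constant times
\[
\frac1{t^2}\iint\frac{d\xi\,dr}{(\Gamma_n+r_0|\xi|)^2}+\frac1t\int_{B_n}\Big(\frac U{\Gamma_n^{1/2}}+\frac{r_0U_1}{\Gamma_n}\Big)db\lesssim\frac{2^{-n/2}}{r_0\sqrt t}+\frac1{r_0t}.
\]
The sum over $n\lesssim\log L$ is $O(r_0^{-1}t^{-1/2})$.

The contribution of $\partial_bD_*$ is
\[
\frac1{it}\int d\xi\int_{\{D_*=\xi\}}e^{it(\tau(r)-vr)}\frac{A_1}{(\xi-E)^2}\,dr .
\]
Where $\tau'\le v/2$, the derivative of the phase is monotone and of size $\gtrsim t/r_0$. Where $\tau'\ge v/2$, its second derivative is $\gtrsim t/r_0^2$, by Proposition \ref{prop-convex}. The amplitude has $BV$ norm $O(r_0^{-1}(\Gamma_n+r_0|\xi|)^{-2})$, by Proposition \ref{prop-E}(iv). So the inner integral is $O(t^{-1/2}(\Gamma_n+r_0|\xi|)^{-2})$, and the whole term is $O(2^{-n}r_0^{-1}t^{-1/2})$. This proves (b).

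\subsubsection*{Proof of (c): extraction of the pole}

We take $\epsilon\le\tau_0/64$, so that $v\le b/4$ on $B$. Fix $b\in B_n$ and use $\xi=D_*(b,r)$ as the variable. The $r$-integral in \eqref{shift} becomes
\[
r_0^2\int e^{i\phi(\xi)}\frac{A_2(\xi)}{\xi-E(\xi)}\,d\xi,\qquad A_2=\frac{2rA_1}{r_0^2\,\partial_rD_*}.
\]
By \eqref{Dstar}, $|A_2|+|\partial_\xi A_2|\lesssim1$, $\partial_\xi\phi\approx t$ and $|\partial_\xi^2\phi|\lesssim t$. Put $T=\partial_\xi\phi(0)$ and $E_0=E(0)$. We make three approximations in the $\xi$-integral.

First we integrate by parts. By Proposition \ref{prop-E}(v), the integral equals
\[
\int\frac{e^{i\phi}A_2}{i\partial_\xi\phi}\,\frac{d\xi}{(\xi-E)^2}+O(t^{-1}U\Gamma_n^{-1/2}).
\]
Second, we replace $E$ by $E_0$. We have $|E-E_0|\lesssim\Gamma_nU|\xi|^{1/2}$. Both $\Xi=\xi-E$ and $\Xi=\xi-E_0$ satisfy $|\xi|\lesssim|\Xi|+\Gamma_nU$ and $\int|\Xi|^{-p}d\xi\lesssim\Gamma_n^{1-p}$ for $p>1$. So the error is at most
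\[
\frac Ct\sum_\Xi\int\Gamma_nU|\xi|^{1/2}|\Xi|^{-3}d\xi\lesssim t^{-1}U^{3/2}\Gamma_n^{-1/2}.
\]
Third, we replace $e^{i\phi}A_2/\partial_\xi\phi$ by $e^{i\phi(0)+iT\xi}A_2(0)/T$ on all of $\RR$. The difference is at most
\[
\frac Ct\min(1,|\xi|+t\xi^2)\lesssim\frac1t\Big(\frac1t+\sqrt t\,|E_0|+\min(1,t|\xi-E_0|^2)\Big).
\]
Its integral against $|\xi-E_0|^{-2}$ is $O(Ut^{-1/2})$.

The remaining integral is a residue. We conclude that
\[
\int e^{i\phi}\frac{A_2}{\xi-E}\,d\xi=2\pi iA_2(0)e^{i\phi(0)+iTE_0}+O\big(t^{-1/2}(r_0^{-1}+2^{-n/2}U^{3/2})\big).
\]
We multiply by $r_0^2$, integrate over $B_n$ and sum in $n$. The errors add up to $O(t^{-1/2})$. We parametrize the curve $\{D_*=0\}$ by $r$ and use \eqref{ab}. Then $J=2\pi i\sum_nJ_n+O(t^{-1/2})$, where
\[
J_n=\int_{\{D_*=0\}}e^{i\Phi+iTE}A_3\,dr,\quad\Phi=t(\tau(r)-vr),\quad T=\frac{t(2a-v)}{\partial_rD_*},\quad A_3=\frac{(2a-\tau')A_1}{\partial_rD_*}.
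\]
Since $r\partial_rK_*=K_*(a,a)-K_*(a,b)$, on this curve we have
\begin{equation}\label{drD}
r\partial_rD_*=3+r^{-2}\big(\|m_3\|-K_*(a,a)\big).
\end{equation}
With Proposition \ref{prop-convex}, this gives $\|A_3\|_{BV}+\|T/t\|_{BV}\lesssim1$. It now suffices to prove
\begin{equation}\label{Jn}
|J_n|\lesssim2^ne^{-c2^n}t^{-1/2}.
\end{equation}

\subsubsection*{Proof of (c): the stationary region}

By Proposition \ref{prop-E}, $\Im(TE)\gtrsim2^n$ and $\|TE\|_{BV}\lesssim2^n/r_0$. Where $|\tau'-v|\ge1/L$ we have $|\Phi'|\ge\sqrt t/r_0$, and van der Corput's lemma gives the bound \eqref{Jn}.

Let $P$ be the interval where $|\tau'-v|<1/L$. There $-a'\approx-b'\approx r_0^{-2}$ by \eqref{ab}, and $X\lesssim1$ by Proposition \ref{prop-convex}. So $|\frac d{da}K_*(a,a)|\le4rXK_*(a,b)\lesssim r_0^3$, and \eqref{drD} yields
\begin{equation}\label{TLip}
|T'|\lesssim t/r_0\qquad\text{on }P .
\end{equation}
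We extend $T$ continuously by constants outside $P$.

We first replace the curve by a line in the term $E_3$. Let $\tau_c=\inf_P(\tau-vr)\approx1$, and put
\[
\bar b(r)=\frac{\tau_c+vr}{2r}-\frac r2,\qquad\bar E=r^{-2}\int q_R(\bar b+r,\bar b)\,dm_3 .
\]
On $P$ we have $0\le b-\bar b\lesssim1/L$. By \eqref{Imq}, $\Im\bar E\gtrsim\int\omega_R(b)\,dm_3$. Interpolate linearly between $(a_\eta,b)$ and $(\bar b+r,\bar b)$. The real parts of the interpolants have $r$-derivatives $\approx-r_0^{-2}$, so \eqref{qR} gives
\[
\int_P|E_3-\bar E|\,dr\lesssim(L^{-1}+\eta)\,r_0^2\,\frac{\Gamma_n}{r_0}\lesssim\Gamma_nt^{-1/2}.
\]
Replacing $E_3$ by $\bar E$ therefore produces an error allowed by \eqref{Jn}.

Now cut $P$ into $O(1/\epsilon_1)$ intervals $I$ of length at most $\epsilon_1r_0$. The small constant $\epsilon_1$ is chosen below, and $r_*$ is taken small in terms of it. With $\zeta_\theta(r)=\bar b(r)+\theta r$,
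\[
T\bar E=\int\!\!\int_0^1Tr^{-2}s_R'(\zeta_\theta(r))\,d\theta\,dm_3(R).
\]
Write $m_3=m_{\rm near}+m_{\rm far}$, where $m_{\rm near}$ is the restriction to $\operatorname{dist}(R,\bar b(I))\le\epsilon_1/r_0$. For the other $R$, $r_0|s_R'|+|s_R''|\lesssim_{\epsilon_1}1/R$ at $\zeta_\theta(r)$. So their contribution $h_{\rm far}$ satisfies $\|h_{\rm far}\|_{BV(I)}\lesssim_{\epsilon_1}2^n$.

We have $\|m_{\rm near}\|\lesssim r_0^2\Gamma_n$. For $R$ in its support, $\zeta_\theta(\sigma)=R$ has a solution $\sigma=\sigma(R,\theta)$ within $O(\epsilon_1r_0)$ of $I$. Since $-\zeta_\theta'\approx r_0^{-2}$ and $|\zeta_\theta''|\lesssim r_0^{-3}$, \eqref{TLip} gives
\[
Tr^{-2}s_R'(\zeta_\theta(r))=f_{R,\theta}(r)(\sigma-r-i0)^{-1/2},\qquad f_{R,\theta}\approx tr_0^{-3/2},\quad|f_{R,\theta}'|\lesssim tr_0^{-5/2}.
\]
Freezing $f_{R,\theta}$ at $r=\sigma$, we write the contribution of $m_{\rm near}$ as $h+h_1$. Here $\|h_1\|_{BV(I)}\lesssim\sqrt{\epsilon_1}\,2^n$. The function $h$ is as in Lemma \ref{lem-vdc}, with $\nu$ the image of $f_{R,\theta}(\sigma)\,d\theta\,dm_{\rm near}$ under $(R,\theta)\mapsto\sigma$.

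We apply that lemma with $\lambda=ct$, so we must bound $\cN$ from below. Let $r\in I$, $0<y\le r_0$ and $R>\bar b(r)$, and put $x=R-\bar b(r)+cy/r_0^2\lesssim1/r_0$. If $\theta r\le x$, then $\sigma\le r+y$ and $|\sigma-r-iy|\lesssim r_0^2x$. These values of $\theta$ contribute at least
\[
c\,tr_0^{-3/2}\min(1,x/r_0)(r_0^2x)^{-1/2}\gtrsim t\,\omega_R(\bar b(r))
\]
per unit of $m_{\rm near}$. With $b^+=\sup_Ib$, we obtain $\cN\gtrsim t\int\omega_R(b^+)\,dm_{\rm near}$.

The remaining factor is $A_3\exp i(T(E_1+E_2)+h_{\rm far}+h_1)$. By Proposition \ref{prop-E} and \eqref{Imq}, its $BV$ norm on $I$ is at most
\[
C_{\epsilon_1}2^n\exp\Big(C\sqrt{\epsilon_1}\,2^n-c-ct\int\omega_R(b^+)\,d(m_2+m_{\rm far})\Big),
\]
where $c$ and $C$ do not depend on $\epsilon_1$. We integrate by parts and use Lemma \ref{lem-vdc} on subintervals of $I$. Since $t\Gamma(b^+)\ge2^n$, the integral over $I$ is at most $C_{\epsilon_1}2^ne^{(C\sqrt{\epsilon_1}-c)2^n}t^{-1/2}$. For small $\epsilon_1$ this gives \eqref{Jn}, and Proposition \ref{prop-J} is proved.\qed

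\subsection{Green function in the physical space}

Take a fine smooth partition of unity of $\{(\tau,r):r\ge0\}$ by products, each constant in $r$ near $r=0$. Let $\chi_\cZ$ be the sum of the finitely many members whose support meets $\cZ$. Then $\chi_\cZ=1$ near $\cZ$. By compactness, we can arrange that each of these members is either the cutoff of a finite window or supported in $\{|\tau-\tau_0|<\tau_0/2,\ r<r_*/2\}$. Let $G^{osc}_\pm$ be the inverse spacetime Fourier transform of $\chi_\cZ(\pm\tau,|k|)/D$.

\begin{proposition}\label{prop-G}
For all $t\in\RR$, we have $|\widehat G^{osc}_\pm(t,k)|\lesssim1$ and $\|G^{osc}_\pm(t)\|_{L^\infty}\lesssim\langle t\rangle^{-d/2}$.
\end{proposition}

\begin{proof}
The two functions are complex conjugates. By \eqref{trivial}, only the second bound for large $t>0$ needs proof. Decompose the members near $r=0$ dyadically in $r$. By \eqref{trivial}, the blocks with $r_0\le L_0t^{-1/2}$ contribute $O(t^{-d/2})$ in total.

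Let $v=|x|/t$. By \eqref{sphere}, each remaining block, and each finite window, contributes at most
\[
Cr_0^{d-1}\langle r_0vt\rangle^{-\frac{d-1}2}\sum_\pm|J(t,\pm v)|,
\]
with cutoffs whose derivatives are bounded uniformly in $x$. We apply Proposition \ref{prop-J}. If $r_0\ge v/\epsilon$, we get $O(t^{-d/2}L^{-1})$. If $r_0\le v/\epsilon$ and $r_0v\le\epsilon$, we get $O(t^{-d/2}(r_0/v)^{1/2})$. If $r_0\le v/\epsilon$ and $r_0v\ge\epsilon$, we get $O(t^{-d/2}(r_0v)^{-1/2})$. Each of the three dyadic sums is $O(t^{-d/2})$.
\end{proof}

\section{Linear decay}

\subsection{Phase mixing for free gases}

The free density is $\widehat\rho^{\,0}(t,k)=f(k,tk)$, where $f(k,y)=\int e^{-ik\cdot x}\gamma_0(x-y,x+y)\,dx$ is a Schwartz function. Thus $\int_0^\infty|\partial_t\widehat\rho^{\,0}|\,dt\lesssim_N\langle k\rangle^{-N}$, and \eqref{spectral} gives
\begin{equation}\label{rhohat}
|\widehat\rho(t,k)|\lesssim_N\langle k\rangle^{-N}.
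\end{equation}
For $k=r\theta$ with $\theta\in S^{d-1}$, we have $\widetilde\rho^{\,0}=S/r$, where
\begin{equation}\label{S}
S(z,r,\theta)=\int_0^\infty e^{-2izs}f(r\theta,s\theta)\,ds,\qquad|\partial_z^j\partial_r^lS|\lesssim\langle z\rangle^{-1}\langle r\rangle^{-N}.
\end{equation}
Integrating by parts in time, we also have
\begin{equation}\label{rho0exp}
\widetilde\rho^{\,0}=\sum_{j<N}\frac{(k\cdot\nabla_y)^jf(k,0)}{(i\tau)^{j+1}}+\frac1{(i\tau)^N}\int_0^\infty e^{-i\tau t}(k\cdot\nabla_y)^Nf(k,tk)\,dt .
\end{equation}
The derivatives of order $l$ of the last integral are $O(|k|^{N-1-l})$ near $k=0$. Hence $\widetilde\rho^{\,0}$ is smooth on $\{\tau\ne0\}\times\RR^d$.

\subsection{Density representation}

Let $\rho^{osc}_\pm$ have the spacetime Fourier transform $\chi_\cZ(\pm\tau,|k|)\widetilde\rho^{\,0}/D$, and write
\[
\rho=\sum_\pm\rho^{osc}_\pm+\rho^r .
\]
Since $\widetilde\rho^{\,0}$ is smooth near the support of the cutoff, $\rho^{osc}_\pm$ is the spacetime convolution of $G^{osc}_\pm$ with a Schwartz function. By Proposition \ref{prop-G} and \eqref{rhohat},
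\begin{equation}\label{rhoosc}
\|\rho^{osc}_\pm(t)\|_{L^\infty}\lesssim\langle t\rangle^{-d/2},\qquad|\widehat\rho^{\,r}(t,k)|\lesssim_N\langle k\rangle^{-N}.
\end{equation}

To bound $\rho^r$, we use that the phase and the rough part of $D$ both separate in the variables $(a,b)$.

\begin{proposition}\label{prop-r}
For $t\ge1$, $\|\rho^r(t)\|_{L^\infty}\lesssim t^{-d/2}$.
\end{proposition}

\begin{proof}
Decompose dyadically in $r\approx r_0$. By \eqref{rhoosc}, we may assume $r_0\ge t^{-1/2}$. With $z_c=-\theta\cdot x/(2t)$, a block is a constant times the average over $\theta\in S^{d-1}$ of
\[
\iint e^{it(a-z_c)^2-it(b-z_c)^2}\chi(r/r_0)\big(1-\chi_\cZ(|\tau|,r)\big)\frac{r^{d+1}S}{r^2-K}\,da\,db .
\]
Let $\ell=\min(r_0,1)/100$. We split this smoothly into squares $|a-a_0|,|b-b_0|\le\ell$ with $a_0,b_0\in\ell\mathbb Z$. The sum converges as a distribution in $(t,x)$, so it suffices to add up bounds for the squares.

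\emph{Setup on a square.} Put $z_0=(a_0+b_0)/2$, $j=(z_0-z_c)/\ell$ and $\lambda=t\ell^2\gtrsim1$. Freeze $\Lambda$ at the center, and rescale the square to $[-1,1]^2$. All cutoffs then have bounded derivatives, since $\ell(|a|+|b|)\lesssim1$ on the support of $\chi_\cZ$. Let $u=(r^2-K)/\Lambda$. By Proposition \ref{prop-lower}, $|u|\gtrsim1$ on the support of the integrand. So $u^{-1}$ and $u^{-2}$ have the form $F(u)$ there, with $F$ smooth on $\CC$ and bounded with all its derivatives.

Let $\varsigma=\max(3,d-1)/2$. Choose $V'\ge V\ge1$ so that
\[
\frac1{\ell\Lambda}\int_{b_0-3\ell}^{a_0+3\ell}|K_0|\lesssim V,\qquad\|u\|_{B^\varsigma_{1,\infty}(-3,3)}\lesssim V' .
\]
The Besov norm is taken in either rescaled variable, uniformly in the other. Note that $|u|\lesssim V$.

\emph{The oscillatory integral.} Since $a_0-b_0\ge10\ell$, one of the two variables, say $a$, satisfies $|a-z_c|\gtrsim\ell\langle j\rangle$ on the square. The derivative of the rescaled phase in that variable has size $\Omega\gtrsim\lambda\langle j\rangle$. Let $N_1=\lfloor\varsigma\rfloor+1$. Mollify $u$ in that variable at a scale $\approx1/\Omega$, using a kernel with enough vanishing moments. The result $u_\Omega$ satisfies, on $[-1,1]$,
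\[
\|u-u_\Omega\|_{L^1}\lesssim\Omega^{-\varsigma}V',\qquad\|u_\Omega\|_{W^{N_1,1}}\lesssim\Omega^{N_1-\varsigma}V',\qquad\|u_\Omega\|_{L^\infty}\lesssim V .
\]
The Gagliardo-Nirenberg inequalities give $\|F(u_\Omega)\|_{W^{N_1,1}}\lesssim V^{N_1-1}\Omega^{N_1-\varsigma}V'$. After $N_1$ integrations by parts, the oscillatory integral in $a$ of $F(u)$ times a smooth cutoff is therefore $O(\Omega^{-\varsigma}V^{N_1-1}V')$.

By \eqref{defD}, the derivative in $b$ at fixed $a$ is
\[
\ell\,\frac{\partial u^{-1}}{\partial b}=-\frac\ell r\Big(u^{-1}+\frac{K_0(b)-3r^2}\Lambda\,u^{-2}\Big).
\]
So the $a$-integral, as a function of $b$, has $BV$ norm $O(\Omega^{-\varsigma}V^{N_1}V')$. Van der Corput's lemma in $b$ gains a further factor $\lambda^{-1/2}\langle j\rangle^{-1}\langle r_0\rangle$. By \eqref{S}, the square contributes at most
\begin{equation}\label{square}
\frac{C_Nr_0^{d+1}\ell^2}{\langle z_0\rangle\Lambda\langle r_0\rangle^N}\min\Big\{1,\ \lambda^{-\varsigma-1/2}\langle j\rangle^{-\varsigma-1}V^{N_1}V'\Big\}.
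\end{equation}

\emph{Summation.} We bound $V$ and $V'$ by Lemma \ref{lem-local}, using $\Lambda u=r^2+(\cH(a)-\cH(b))/(2r)$ and $\cH'=-2K_0$. For $r_0\ge1$ we can take $V=V'=r_0$. Since $\varsigma+1/2\ge d/2$, these blocks sum to $O(t^{-d/2})$.

Let $r_0\le1$. If $d=2$, we bound the minimum in \eqref{square} by the square root of its second entry. Then \eqref{square} is $O(t^{-d/2}\langle j\rangle^{-5/4}\mathcal E)$, where
\[
\mathcal E=\frac{r_0^3}{\langle z_0\rangle\Lambda}(V^2V')^{1/2}\quad(d=2),\qquad\mathcal E=\frac{r_0^3}{\langle z_0\rangle\Lambda}V^{N_1}V'\quad(d\ge3).
\]
We always have $\langle z_0\rangle\Lambda\gtrsim r_0$. There are three cases.
\begin{itemize}
\item If $d\le4$ and $|z_0|\ge1$, take $V=V'=r_0^{-1/2}$. Then $\mathcal E\lesssim r_0^{1/2}$.
\item If $d\le4$ and $|z_0|\le1$, take $V=V'\approx(r_0\Lambda)^{-1/2}$. Since $\Lambda\gtrsim r_0^\vartheta$, we get $\mathcal E\lesssim r_0^{1/2}$ for $d=2$, and $\mathcal E\lesssim r_0^{2/3}$ for $d=3,4$.
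\item If $d\ge5$, take $V\approx\log(2/r_0)$. Since $H^\varsigma\subset B^\varsigma_{1,\infty}$ locally, we can take $V'=V+\ell^{\varsigma-3/2}/\Lambda\lesssim r_0^{-3/2}$. Then $\mathcal E\lesssim r_0^{1/2}\log^{N_1}(2/r_0)$.
\end{itemize}
Each unit interval of values of $j$ corresponds to $O(1)$ squares. The sums over $j$ and over dyadic $r_0\le1$ therefore converge.
\end{proof}

\subsection{Proof of Theorem \ref{theo-main}}

The case $p=2$ of \eqref{decay}, and the case $t\le1$, follow from \eqref{rhohat}. The case $p=\infty$ follows from \eqref{rhoosc} and Proposition \ref{prop-r}. H\"older's inequality gives the other exponents.\qed

\subsection{Proof of Theorem \ref{theo-sharp}}

\subsubsection*{The long-wave limit}

Let $\mu$ be as in Theorem \ref{theo-main}. Fix $\varpi$ with $\Im\varpi<0$, and let $\tau=\tau_0+\varepsilon^2\varpi$ and $r=\varepsilon s$, with $\varepsilon\to0$ and $s$ in a compact subset of $(0,\infty)$. By dominated convergence, the part of \eqref{defW} with $R\le c/\varepsilon$ equals $6\zeta^{-2}\int u^2\varphi+o(\varepsilon^2)$. The rest is $o(\varepsilon^2)$ in $L^1(ds)$, by \eqref{sR} and $\int R^4dm<\infty$. So \eqref{expD} gives
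\begin{equation}\label{limit}
\varepsilon^{-2}D(\tau_0+\varepsilon^2\varpi,\varepsilon s)\longrightarrow\frac2{\tau_0}\big(\varpi-\Omega(s)\big)\qquad\text{in }L^1_{loc}(0,\infty),
\end{equation}
with the Bohm-Gross relation $\Omega(s)=c_\mu s^2$, where $c_\mu=12\tau_0^{-3}\int u^2\varphi>0$.

The counterexamples add a thin hot component, as in the two-temperature plasmas that carry electron-acoustic waves \cite{GT}. Let $\mu_\flat\ge0$ be smooth, compactly supported and nonzero, with a marginal $\varphi_\flat$ that is nonincreasing on $(0,\infty)$. For a fixed $Z>0$, consider the profile
\begin{equation}\label{hot}
\mu(|p|^2)+\varepsilon^4R^{2-d}\mu_\flat(|p|^2/R^2),\qquad R=Z/\varepsilon .
\end{equation}
The second term adds $\varepsilon^4K_{0,\flat}(\zeta/R)$ to $K_0$. So \eqref{limit} holds for this family, with $\tau_0$ still that of $\mu$ and
\[
\Omega(s)=\Omega_Z(s):=c_\mu s^2+\frac{\tau_0}{2s^2}K_{0,\flat}\Big(\frac{\tau_0}{2sZ}\Big).
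\]
By \eqref{K0}, $\Im\Omega_Z\ge0$ and $K_{0,\flat}(0)<0$. As $Z\to\infty$, $\Omega_Z$ converges locally uniformly to $\Omega_\infty(s)=c_\mu s^2-c's^{-2}$ with $c'>0$. This function has positive derivative, and its second derivative changes sign at some $s_0>0$.

In both situations, \eqref{limit} implies that, for every $T>0$,
\begin{equation}\label{rholimit}
\sup_{0\le t\le T/\varepsilon^2}\Big|\widehat\rho(t,\varepsilon k)-\tr\gamma_0\;\Re e^{it(\tau_0+\varepsilon^2\Omega(|k|))}\Big|\longrightarrow0\qquad\text{in }L^1_{loc}(dk).
\end{equation}
To see this, pass to a subsequence along which \eqref{limit} holds for a.e.\ $s$ and a countable dense set of $\varpi$. Consider the image of $\Sigma_{\varepsilon s}$ under $\omega\mapsto(\omega-\tau_0)/\varepsilon^2$. By \eqref{spectral}, its Cauchy transform tends to $\frac12(\varpi-\Omega(s))^{-1}$. So it converges vaguely to one half of the Poisson measure at $\Omega(s)$, which is a Dirac mass if $\Omega(s)$ is real. Since $\Sigma_{\varepsilon s}$ is an even probability measure, this limit and its mirror image account for all the mass. The characteristic function of the rescaled positive half thus converges locally uniformly. Finally, the time integral in \eqref{spectral} is $O(\min(1,|k|/|\omega|))$, and $\widehat\rho^{\,0}(0,0)=\tr\gamma_0$. Bounded convergence gives \eqref{rholimit}.

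We will combine \eqref{rholimit} with the inequality
\begin{equation}\label{dual}
\Big|\int\widehat\rho(t,\varepsilon k)\,\overline{\widehat g(k)}\,dk\Big|\lesssim\varepsilon^{-d}\|\rho(t)\|_{L^\infty}\|g\|_{L^1}.
\end{equation}

\subsubsection*{Proof of (i)}

Choose $\widehat g\in C_c^\infty$ orthogonal to $e^{-ic_\mu|k|^2}$ but not to $e^{ic_\mu|k|^2}$, and let $\varepsilon=t^{-1/2}$. By \eqref{rholimit}, the left side of \eqref{dual} has a positive limit.

\subsubsection*{Test functions for a caustic}

Let $\Omega$ be real and smooth near $s_0>0$, with $\Omega'(s_0)>0=\Omega''(s_0)$. For a bump function $\chi\ge0$ and large $T$, put
\[
\widehat g_T(k)=T^{1/3}\chi\big(T^{1/3}(|k|-s_0)\big)e^{iT\Omega(|k|)}.
\]
In the variable $T^{1/3}(|k|-s_0)$, the phase is linear up to a function with bounded derivatives. By \eqref{sphere},
\[
|g_T(x)|\lesssim_N\langle x\rangle^{-\frac{d-1}2}\big\langle T^{-1/3}(|x|-T\Omega'(s_0))\big\rangle^{-N}.
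\]
Therefore, as $T\to\infty$,
\begin{equation}\label{caustic}
\|g_T\|_{L^1}\lesssim T^{\frac d2-\frac16},\qquad\int e^{iT\Omega}\,\overline{\widehat g_T}\,dk\approx1,\qquad\int e^{-iT\Omega}\,\overline{\widehat g_T}\,dk\to0 .
\end{equation}

\subsubsection*{Proof of (ii)}

Take $\mu<1$ and $\mu_\flat$ smooth, compactly supported, nonzero and nonincreasing, and let $j\ge1$. Build $g_T$ from $\Omega_\infty$. Choose $T$ large, then $Z$ large, then $\varepsilon$ small, and put $t_j=T/\varepsilon^2\ge j$. By \eqref{rholimit} and \eqref{caustic}, a rescaling $g^{(j)}$ of $g_T$ with $\|g^{(j)}\|_{L^1}=1$ satisfies
\begin{equation}\label{bad}
|\langle\rho(t_j),g^{(j)}\rangle|\ge cT^{1/6}t_j^{-d/2}>j\,t_j^{-d/2}
\end{equation}
for the profile \eqref{hot}. As $\varepsilon\to0$, the added term tends to zero in every $C^l$. Its integral against $1+\mathfrak w$ is $\varepsilon^4R^2\,o(R^2)=o(1)$.

The kernel in \eqref{volterra} is linear in $\mu$ and bounded by $2s\|\mu(|\cdot|^2)\|_{L^1}$, and $\widehat g^{(j)}$ has compact support. So the left side of \eqref{bad} is continuous in $\mu(|\cdot|^2)\in L^1$. We repeat the construction for $j=1,2,\dots$, each time starting from the previous profile. We take the added terms so small that the earlier inequalities persist in the limit, the sum stays below $1$, and the series converges in every $C^l$ and in $L^1((1+\mathfrak w)\,dp)$. The limit profile proves (ii).

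\subsubsection*{Proof of (iii)}

Let $d=3$. Then $\varphi'(u)=-2\pi u\mu(u^2)$, so Proposition \ref{prop-stab} and \eqref{rhohat} apply to every profile below. In \eqref{hot}, take $\mu$ as at the start of the proof of (ii), and $\mu_\flat$ supported in the shell $1\le|p|\le2$. By \eqref{K0}, $K_{0,\flat}$ is holomorphic in the unit disc and real on $(-1,1)$. Fix $Z$ so large that, on a compact interval around $s_0$, $\Omega_Z$ is real analytic, $\Omega_Z'>0$, and $\Omega_Z''$ changes sign.

For small $\varepsilon$, the left side of \eqref{limit} is holomorphic in $(\varpi,s)$ in a fixed complex neighborhood of the graph of $\Omega_Z$. It is real for real arguments, and it converges uniformly there. Fix such an $\varepsilon$, sufficiently small. Then $D$ has a simple real analytic zero $\tau_*(r)$, with $\tau_*'(r_2)>0=\tau_*''(r_2)$ at some $r_2\approx\varepsilon$.

Let $\Psi$ be a Schwartz function whose spacetime Fourier transform is a cutoff to a small neighborhood of $\{\tau=\tau_*(r_2),\ |k|=r_2\}$. For $|k|$ near $r_2$, as $t\to\infty$,
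\[
\widehat{\Psi\star_{t,x}\rho}\,(t,k)=e^{it\tau_*(|k|)}\,\frac{i\widetilde\rho^{\,0}}{\partial_\tau D}(\tau_*(|k|),k)+o(1),
\]
uniformly in $k$. By \eqref{rho0exp}, $i\widetilde\rho^{\,0}=\tr\gamma_0/\tau_0+O(\varepsilon)$ there. Pairing with the function $g_t$ built from $\tau_*$ and using \eqref{caustic}, we get $\|\Psi\star_{t,x}\rho(t)\|_{L^\infty}\gtrsim t^{-d/2+1/6}$. Since $\rho$ is bounded, this excludes $\|\rho(t)\|_{L^\infty}=o(t^{-d/2+1/6})$.

For $d=2$, use the planar marginal of this profile, which is at most $1$ if $\mu$ and $\varepsilon$ were chosen small. It has the same $\varphi$, hence the same $D$, and the last paragraph applies without change.\qed

\begin{thebibliography}{99}

\bibitem{BMM} J.~Bedrossian, N.~Masmoudi, and C.~Mouhot. Linearized wave-damping structure of Vlasov-Poisson in $\RR^3$. arXiv:2007.08580.

\bibitem{BGLN} D.~Bian, E.~Grenier, L.~Lafleche, and Q.-H.~Nguyen. Quantum Landau damping with Coulomb repulsion in the whole space. arXiv:2609.02040.

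\bibitem{BHS} A.~Borie, S.~Hadama, and J.~Sabin. Scattering for the positive density Hartree equation. arXiv:2504.19552.

\bibitem{Dan} Y.~Dan. Persistence and analyticity of plasmon poles for the linearized Coulomb--Hartree--Fock equation in the small-exchange regime. arXiv:2608.29671.

\bibitem{GT} S.~P.~Gary and R.~L.~Tokar. The electron-acoustic mode. \emph{Phys. Fluids}, 28, 1985.

\bibitem{GV} G.~Giuliani and G.~Vignale. \emph{Quantum Theory of the Electron Liquid}. Cambridge University Press, 2005.

\bibitem{Had} S.~Hadama. Asymptotic stability of a wide class of stationary solutions for the Hartree and Schr\"odinger equations for infinitely many particles. arXiv:2308.15929.

\bibitem{HKNR} D.~Han-Kwan, T.~T.~Nguyen, and F.~Rousset. On the linearized Vlasov-Poisson system on the whole space around stable homogeneous equilibria. \emph{Comm. Math. Phys.}, 387, 2021.

\bibitem{IPWX} A.~D.~Ionescu, B.~Pausader, X.~Wang, and K.~Widmayer. On the stability of homogeneous equilibria in the Vlasov-Poisson system on $\RR^3$. arXiv:2305.11166.

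\bibitem{LS1} M.~Lewin and J.~Sabin. The Hartree equation for infinitely many particles I. Well-posedness theory. \emph{Comm. Math. Phys.}, 334, 2015.

\bibitem{LS2} M.~Lewin and J.~Sabin. The Hartree equation for infinitely many particles II. Dispersion and scattering in 2D. \emph{Anal. PDE}, 7(6), 2014.

\bibitem{LNX} H.~Li, Q.-H.~Nguyen, and Z.~Xue. Pointwise wave--damping for linearized Vlasov--Poisson: compactly supported radial equilibria and relativistic applications. arXiv:2610.26600.

\bibitem{Toan} T.~T.~Nguyen. Landau damping and survival threshold. arXiv:2305.08672.

\bibitem{NY} T.~T.~Nguyen and C.~You. Plasmons for the Hartree equations with Coulomb interaction. \emph{Probab. Math. Phys.}, 6(3):913--960, 2025. Hypotheses and numbering are quoted from arXiv:2306.03800.

\bibitem{Stein} E.~M.~Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

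\end{thebibliography}

\end{document}
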